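# A short proof that O(k log n) distance queries suffice for committee election on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fotakis, Gourvès and Patsilinakos proved that, for $n$ voters with 1-Euclidean preferences, a deterministic rule can elect $k$ candidates with distortion 5 using $O(k\log n)$ distance queries. We give a short, self-contained proof, which also improves the distortion to the optimal value 3. The rule sorts the voters' first choices and repeatedly halves the $7k$ widest blocks of this list. Its analysis consists of one pairing lemma and the triangle inequality.

## 1. Introduction

### The model

There are $n\ge k$ voters and $m\ge k$ candidates at unknown points of the real line. We identify each with her position. Write $d(x,y)=|x-y|$ and $d(x,S)=\min_{c\in S}d(x,c)$.

Every voter ranks the candidates by increasing distance, without ties. A rule sees the rankings, adaptively asks distance queries, and elects a set $S$ of $k$ candidates. A query asks for the distance between two candidates, or between a voter and a candidate.

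The *social cost* of $S$ is $\mathrm{SC}(S)=\sum_v d(v,S)$, summed over the voters. Let $\mathrm{OPT}$ be its minimum over all sets of $k$ candidates. A rule has *distortion* at most $\alpha$ if it always achieves $\mathrm{SC}(S)\le\alpha\,\mathrm{OPT}$.

### Previous results

Without queries, the distortion is unbounded for $k\ge3$ [4]. If all candidate positions are known, distortion 3 is achievable [2]. On the line, learning these positions takes $m-1$ queries [5, Section 4]. For general metrics in which voters and candidates coincide, there are randomized rules with constant distortion that use $O(k^4\log^5 n)$ queries [3] and $O(k^2\log^3 n)$ queries [8].

Our subject is the main theorem of Fotakis, Gourvès and Patsilinakos.

> **Theorem** ([5, Theorem 5]). There is a polynomial-time deterministic rule that uses $O(k\log n)$ distance queries and has distortion at most 5.

To our knowledge, this is the best previous result of its kind, and theirs is its only previous proof. They also show that $\Theta(k)$ queries are necessary and sufficient for a distortion bounded in terms of $n$, $m$ and $k$. We neither use nor reprove that separate result.

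### What is new

We give a simpler proof of the following stronger statement.

> **Theorem 1.** For every $k\ge1$, there is a polynomial-time deterministic rule that uses at most $14k\log_2(4n/k)$ distance queries and has distortion at most $3$. The queries can be all candidate–candidate or all voter–candidate.

The running time is polynomial in $n$, $m$ and $k$. A standard example shows that the constant 3 cannot be improved (Section 5).

The rule of [5] splits intervals of candidates at their *geometric midpoints*. Its proof therefore needs:

- a query-efficient $k$-center algorithm and a bound on its egalitarian distortion, in order to estimate $\mathrm{OPT}$ and limit the number of length scales (Theorems 2 and 6 there);
- two subroutines that find the candidates next to a midpoint from the voters' rankings (Lemmas 1 and 2);
- a count of the "close" and "far" heavy intervals on each length scale, adapted from [6] (Theorem 4).

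We instead split into *equal numbers of voters*. The splitting point is then known without a search, and there are $\lceil\log_2 n\rceil$ scales whatever the distances are. This removes the first two items. The third is replaced by pairing the $j$-th voter from the left of an optimal cluster with the $j$-th voter from the right.

Two ingredients are borrowed. Moving the voters to a few known candidates and solving the resulting instance exactly is the reduction used in [2] and [5, Theorem 3]. Descending a tree while keeping the $O(k)$ heaviest nodes of each level was used by Indyk and Price [7] for sparse recovery. Their nodes have equal size and are compared by mass, whereas ours have equal mass and are compared by size. Everything we need is proved below.

## 2. The rule

Number the voters so that $v_1\le\dots\le v_n$, and let $p_i$ be the favourite candidate of voter $i$. We use two elementary facts.

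**(A)** *If $v<v'$, and $c,c'$ are points of a finite set nearest to $v,v'$ respectively, then $c\le c'$.* Otherwise we would have $v\ge(c+c')/2\ge v'$.

**(B)** *If $x>p_i$ is a candidate, then $|v_i-p_i|\le x-v_i$. Symmetrically, if $y<p_i$ is a candidate, then $|v_i-p_i|\le v_i-y$.* Indeed, voter $i$ is closer to $p_i$ than to $x$, and in particular she lies to the left of $x$.

By (A),
$$p_1\le p_2\le\dots\le p_n .$$

The rule can write down this list of candidates without any query. Call a candidate *active* if she is somebody's favourite. Take any voter. The active candidate she ranks lowest is an extreme one, say the leftmost after reflecting the line. By (B), a voter whose favourite is this candidate ranks the active candidates from left to right. Now repeat each active candidate as many times as she is ranked first.

Take $p_1$ as the origin. Then the single query $d(p_1,p_i)$ reveals the coordinate of $p_i$.

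Let $N$ be the least power of two with $N\ge n$, and pad the list by setting $p_i=p_n$ for $n<i\le N$. For $s\in\{1,2,4,\dots,N\}$, cut $\{1,\dots,N\}$ into consecutive *$s$-blocks* of $s$ indices each. The *width* of a block $B$ is
$$w(B)=p_{\max B}-p_{\min B}.$$

> **The rule.**
>
> 1. Start with the single live block $\{1,\dots,N\}$. For $s=N,N/2,\dots,1$ do the following.
>    - Learn the coordinates of $p_{\min B}$ and $p_{\max B}$ for every live block $B$.
>    - If $s>1$, halve the $7k$ widest live blocks (all of them if there are fewer). The halves are the live blocks of the next round.
>    - *Freeze* the live blocks of this round that were not halved.
> 2. The frozen blocks partition $\{1,\dots,N\}$. For $i\le n$, put $q_i=p_{\min B}$, where $B$ is the frozen block containing $i$.
> 3. Elect a committee $S$ that minimizes $\sum_{i=1}^n d(q_i,S)$.

Ties are broken in any fixed way.

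Step 3 is the classical $k$-median problem on the known points $q_1\le\dots\le q_n$, and it needs no further queries. By (A), any committee divides this list into at most $k$ runs, each served by one member. A median of a run serves that run at least as cheaply as any real number does, and it is itself a candidate. So it suffices to find the cheapest division into at most $k$ runs, elect their medians, and fill any spare seats arbitrarily. This takes polynomial time, by computing $F(n,k)$ from
$$F(b,h)=\min_{1\le a\le b}\Big(F(a-1,h-1)+\sum_{i=a}^b\big|q_i-q_{\lfloor (a+b)/2\rfloor}\big|\Big),$$
where $F(0,h)=0$, and $F(b,0)=\infty$ for $b>0$.

## 3. The distortion is at most 3

Fix an optimal committee $S^*$, which may contain inactive candidates. Group the voters by their nearest member of $S^*$. By (A), this gives at most $k$ *clusters*, each an interval of $\{1,\dots,n\}$.

Define the *regret* of voter $i$ by
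$$r_i=d(v_i,S^*)-|v_i-p_i|\ \ge\ 0 .$$
A voter has *depth* $j$ if she is the $j$-th voter of her cluster, counted from whichever end gives the smaller number. Let $R_s$ be the total regret of the voters with depth in $[s,2s)$. These ranges are disjoint for $s=1,2,4,\dots,N$, so
$$\sum_s R_s\ \le\ \sum_{i=1}^n r_i\ =\ \mathrm{OPT}-\sum_{i=1}^n|v_i-p_i|. \tag{1}$$

**Lemma 2.** *For each $s$, one can mark at most $7k$ of the $s$-blocks so that the unmarked $s$-blocks have total width at most $R_s/s$.*

*Proof.* Ignore all blocks of width zero. These include the blocks that lie entirely in the padding.

Mark every block that contains the last voter of a cluster. Each remaining block lies inside a single cluster. In each cluster, mark the first three and the last three of the remaining blocks (all of them if there are at most six). At most $k+6k$ blocks are now marked.

Consider a cluster that still contains an unmarked block. Let $B$ and $B'$ be its first and last unmarked blocks, and put $x=p_{\min B}$ and $y=p_{\max B'}$. Since the list is sorted, the unmarked blocks of this cluster have total width at most $y-x$.

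Fix $j$ with $s\le j<2s$. Let $a$ be the $j$-th voter of the cluster from the left, and $b$ the $j$-th from the right. The cluster has at least $7s$ voters, so $a$ and $b$ are distinct and both have depth $j$.

Of the three marked blocks that precede $B$ in the cluster, the first two already contain $2s$ voters. So $a$ comes before the third. The third has positive width, and hence $p_a<x$. Symmetrically, $p_b>y$.

Voters $a$ and $b$ have the same nearest member of $S^*$, so $d(v_a,S^*)+d(v_b,S^*)\ge v_b-v_a$. Together with (B), this gives
$$r_a+r_b\ \ge\ (v_b-v_a)-(x-v_a)-(v_b-y)\ =\ y-x .$$
Summing over the $s$ values of $j$ shows that this cluster contributes at least $s(y-x)$ to $R_s$. Summing over the clusters proves the lemma. ∎

In a round with $s>1$, the rule sets aside the $7k$ widest live blocks and freezes the rest. Setting aside the marked live blocks instead would leave at least as much total width. By Lemma 2, the frozen $s$-blocks therefore have total width at most $R_s/s$. This also holds for $s=1$, when all widths are zero.

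A frozen $s$-block $B$ contains at most $s$ voters, and each of them has $|p_i-q_i|\le w(B)$. Hence $\sum_{i=1}^n|p_i-q_i|\le\sum_sR_s$, and (1) gives
$$\sum_{i=1}^n|v_i-q_i|\ \le\ \sum_{i=1}^n|v_i-p_i|+\sum_sR_s\ \le\ \mathrm{OPT}. \tag{2}$$

Finally, by the triangle inequality, the choice of $S$, and (2),
$$
\begin{aligned}
\mathrm{SC}(S)&\le\sum_i|v_i-q_i|+\sum_i d(q_i,S)\\
&\le\sum_i|v_i-q_i|+\sum_i d(q_i,S^*)\\
&\le 2\sum_i|v_i-q_i|+\sum_i d(v_i,S^*)\ \le\ 3\,\mathrm{OPT}.
\end{aligned}
$$

## 4. The number of queries

**Candidate–candidate queries.** The first block costs one query, and each halving costs at most two more. There are at most $7k$ halvings in each of $\lceil\log_2n\rceil$ rounds. This already gives the bound $O(k\log n)$.

For the sharper bound, number the rounds with $s>1$ as $t=0,1,2,\dots$. Each of them has $2^t<n$ and performs at most $\min(2^t,7k)$ halvings. The rounds with $2^t<7k$ together perform at most $2(7k-1)-1=14k-3$ halvings. At most $\log_2(n/k)$ rounds have $7k\le2^t<n$. So the number of queries is at most
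$$1+2(14k-3)+14k\log_2(n/k)\ =\ 14k\log_2(4n/k)-5 .$$

**Voter–candidate queries.** If there are at most two active candidates, no query is needed: their coordinates are known up to scale, and scaling does not affect the rule.

Otherwise, fix an active candidate $c$ with $p_1<c<p_n$, a voter $u$ with favourite $p_1$, and a voter $u'$ with favourite $p_n$. By (B), $u$ lies to the left of every active candidate $x\ne p_1$, and $u'$ lies to the right of $c$. The coordinate of any such $x$ is therefore
$$x-p_1=\big(d(u,x)-d(u,c)\big)+\big(d(u',p_1)-d(u',c)\big).$$
Only the first of these four distances depends on $x$. So the rule can be run with voter–candidate queries at the cost of three extra queries in total.

This completes the proof of Theorem 1. ∎

## 5. Remark: the constant 3 is optimal

For fixed $k$, no deterministic rule with $o(n)$ queries has distortion at most $3-\varepsilon$ for a fixed $\varepsilon>0$. This follows from the standard two-candidate example of [1], with $k-1$ distant candidates added.

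Place candidates at $0$, $2$ and $M,M^2,\dots,M^{k-1}$, where $M=10t$. Put $t$ voters at each of $0$ and $2$, and one voter at every other candidate. Suppose that the rule asks $Q\le t$ queries. It omits exactly one candidate.

If it omits a distant candidate, it pays at least $M-2\ge8t$, whereas $\mathrm{OPT}\le2t$. Otherwise, say it omits $2$; the case of $0$ is symmetric. Move $t-Q$ unqueried voters from $0$ to $1-\delta$. No ranking or answer changes, so the outcome is the same. As $\delta\to0$, its cost tends to $3t-Q$, while the cost of omitting $0$ instead tends to $t+Q$. The ratio tends to 3 when $Q=o(t)$.
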